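\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\let\epsilon\varepsilon
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Examples}[Theorem]{Examples}

\begin{document}
\title{Unimodular triangulations for Cayley sums of lattice polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B20, 13P10, 14M25}
\keywords{Cayley sum, Minkowski sum, Unimodular triangulation, Smooth polytope, Gr\"obner basis}

\begin{abstract}
If the normal fan of one lattice polygon refines that of another, then their Cayley sum is known to have a unimodular cover. We show that it has a unimodular triangulation, which answers a question of Codenotti and Santos. Moreover, the Cayley sum of any number of lattice polygons with a common normal fan has a regular unimodular triangulation, and this can be chosen flag when the polygons are smooth. It follows that smooth three-dimensional prismatoids, and the polytopes of all ample line bundles on split projective bundles over smooth toric surfaces, have quadratic triangulations.
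\end{abstract}
\maketitle

\section*{Introduction}

By a \emph{lattice polytope} we mean the convex hull of finitely many points of $\ZZ^d$. A two-dimensional one is a \emph{lattice polygon}. Oda \cite{Oda} asked which lattice polytopes $P,Q\subset\RR^d$ satisfy
\begin{equation}\label{eq:oda}
(P\cap\ZZ^d)+(Q\cap\ZZ^d)=(P+Q)\cap\ZZ^d .
\end{equation}
Hibi, Ohsugi and Tsuchiya \cite{HOT} proved (\ref{eq:oda}) for an order polytope and the stable set polytope of a perfect graph. Their idea was to pass to the \emph{Cayley sum}
\[
P*Q=\conv\bigl((P\times\{1\})\cup(Q\times\{0\})\bigr)\subset\RR^{d+1}
\]
and to triangulate it. A unimodular triangulation gives $P*Q$ the integer decomposition property (IDP), and this implies (\ref{eq:oda}) by \cite{Tsu}.

In the plane, (\ref{eq:oda}) holds whenever the normal fan of $Q$ refines that of $P$. This is due to Fakhruddin \cite{Fak} for smooth $Q$, and in general to Haase, Nill, Paffenholz and Santos \cite{HNPS}; see also \cite{Oga}. Codenotti and Santos \cite{CS} strengthened it by showing that $P*Q$ is a union of unimodular simplices. They deduced the same for smooth \emph{prismatoids}, the smooth $3$-polytopes whose vertices lie in two parallel facets, and left the following open.

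\begin{Question}[{\cite[Section 1]{CS}}]\label{q:CS}
Let $P,Q\subset\RR^2$ be lattice polytopes such that $Q$ is a polygon whose normal fan refines that of $P$. Does $P*Q$ have a unimodular triangulation? Does every smooth prismatoid have one?
\end{Question}

A lattice polytope is \emph{smooth} if the primitive edge vectors at each vertex form a lattice basis. A triangulation is \emph{quadratic} if it is regular, unimodular and flag. It then yields a squarefree quadratic initial ideal of the toric ideal \cite{Stu}. We also consider a long-standing question (see \cite{Bru,HPPS}):

\begin{Question}\label{q:smooth}
Does every smooth lattice polytope have a quadratic triangulation?
\end{Question}

The answer is known to be affirmative for polygons \cite{BGT}, for Cayley sums of boxes \cite{Fer}, for reflexive polytopes of dimension at most nine \cite{nine}, and for several further classes collected in \cite{HPPS}. For general smooth $3$-polytopes, the weaker property IDP was established only recently \cite{CL,three}.

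In this paper, we study Cayley sums, as in \cite{HOT}, but for polygons. We triangulate the Cayley sum by placing a common polygon inside the summands and enlarging them one at a time. We will prove the following two theorems:

\begin{Theorem}\label{thm:two}
Let $P,Q\subset\RR^2$ be lattice polytopes such that $Q$ is a polygon whose normal fan refines that of $P$. Then $P*Q$ has a unimodular triangulation.
\end{Theorem}

\begin{Theorem}\label{thm:many}
Let $P_1,\dots,P_m$ be lattice polygons with the same normal fan. Then we have the following{\rm :}
\begin{itemize}
\item[(a)] The Cayley sum $P_1*\cdots*P_m$ has a regular unimodular triangulation{\rm ;}
\item[(b)] If the polygons are smooth, then $P_1*\cdots*P_m$ has a quadratic triangulation.
\end{itemize}
\end{Theorem}

Together with Corollary~\ref{cor:prism}, these answer both parts of Question~\ref{q:CS}. They also answer Question~\ref{q:smooth} for split projective bundles of any rank over any smooth projective toric surface (Corollary~\ref{cor:bundle}). Question~\ref{q:smooth} remains open in general.

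The paper proceeds as follows. Section~\ref{sec:pre} fixes notation and recalls facts on triangulations. In Section~\ref{sec:core}, we construct the common polygon and show how to enlarge it. In Section~\ref{sec:words}, we encode triangulations of $P*Q$ by relations between words. Sections~\ref{sec:two} and~\ref{sec:many} contain the proofs of Theorems~\ref{thm:two} and~\ref{thm:many}. Finally, Section~\ref{sec:rem} gives the corollaries and some remarks.

\section{Preliminary}\label{sec:pre}

First, we fix notation in the plane. Boundaries are traversed counterclockwise, so that each edge is a vector. The \emph{direction} of an edge is the primitive vector of which it is a positive multiple. A segment is regarded as having two opposite edges. A finite multiset of lattice vectors with sum zero determines a lattice polytope up to translation, and Minkowski sums correspond to unions of multisets. The normal fan of $Q$ refines that of $P$ if and only if every edge direction of $P$ is an edge direction of $Q$.

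For a primitive vector $f$ and a polytope $R$, put
\[
u_f(x)=\det(x,f),\qquad h_R(f)=\max\{u_f(x):x\in R\}.
\]
An edge of $R$ with direction $f$ lies on the line $u_f=h_R(f)$. Since $h_R$ is additive in $R$, an inclusion $R+T\subset R'+T$ implies $R\subset R'$.

Second, let $e_1,\dots,e_m$ be the standard basis of $\RR^m$. The Cayley sum $P_1*\cdots*P_m$ is the convex hull of the sets $P_j\times\{e_j\}$. Translating a summand by a lattice vector gives a unimodularly equivalent polytope. If some $P_j$ is a polygon, then the Cayley sum consists of the points $(x,\lambda)$ with $\lambda\ge0$, $\sum_j\lambda_j=1$ and
\begin{equation}\label{eq:facets}
u_f(x)\le\sum_j\lambda_jh_{P_j}(f)
\end{equation}
for all edge directions $f$ of the summands.

Finally, we list the known facts that we use. A triangulation is \emph{flag} if any set of pairwise adjacent vertices is a face.

\begin{Lemma}\label{lem:known}
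\begin{itemize}
\item[(a)] In a simple, possibly nonconvex, lattice polygon, any family of noncrossing primitive segments extends to a unimodular triangulation.
\item[(b)] Every lattice polygon has a regular unimodular triangulation. If it has at least four boundary lattice points, then it has a quadratic one {\rm(\cite{BGT})}.
\item[(c)] If two lattice polytopes have regular unimodular (resp.\ quadratic) triangulations, then so does their product {\rm(\cite[Section 2]{HPPS})}.
\item[(d)] Let $C$ have a regular unimodular triangulation, and let $z$ be a lattice point of its affine hull lying at lattice distance at most one beyond each facet. Then placing $z$ gives a regular unimodular triangulation of $\conv(C\cup\{z\})$ {\rm(\cite[Section 4.3]{DRS})}.
\item[(e)] Suppose that finitely many $d$-simplices with disjoint interiors cover a $d$-polytope $C$, and that each of their facets either lies in $\partial C$ or is a facet of two of them. Then they form a triangulation {\rm(\cite[Section 4.5]{DRS})}.
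\end{itemize}
\end{Lemma}

\section{A common core of lattice polygons}\label{sec:core}

In this section, $f_1,\dots,f_n$ are the edge directions of a lattice polygon, in counterclockwise order. Put
\[
w=-(f_1+\cdots+f_n).
\]
We number the $f_i$ so that $w$ lies in the cone spanned by $f_n$ and $f_1$.

Let $g_0=f_n,\,g_1,\dots,\,g_r=f_1$ be the lattice points on the bounded edges of the convex hull of the nonzero lattice points of this cone. Then $\det(g_j,g_{j+1})=1$. Hence $w=\alpha g_j+\beta g_{j+1}$ for some $j$ and some integers $\alpha,\beta\ge0$. We define two lattice polygons by their edge vectors:
\[
D:\ f_1,\dots,f_n,\ w;\qquad\qquad E:\ f_1,\dots,f_n,\ \alpha g_j,\ \beta g_{j+1}.
\]
If $\det(f_n,f_1)=1$, then $r=1$ and the edge directions of $E$ are exactly $f_1,\dots,f_n$.

Let $R$ be a lattice polygon having $f_1,\dots,f_n$ among its edge directions. Shorten each of these $n$ edges by one lattice step and add the vector $-w$. The resulting vectors have sum zero, so they define a lattice polytope $N_R$. Comparing edges, we may position it so that
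\begin{equation}\label{eq:N}
D+N_R=R+[0,w].
\end{equation}

\begin{Lemma}\label{lem:core}
There is a lattice point $x$ with $[x,x+w]\subset N_R$, and every such $x$ satisfies $D+x\subset R$. If $R$ has no edge directions other than $f_1,\dots,f_n$, then $R$ also contains a lattice translate of $E$.
\end{Lemma}

\begin{proof}
The vector $-w$ is part of an edge of $N_R$, so $x$ exists. By (\ref{eq:N}) we have $D+x+[0,w]\subset R+[0,w]$, whence $D+x\subset R$.

Let $T=\conv\{0,\alpha g_j,w\}$. Then $E+N_R$ is a lattice translate of $R+T$, so it suffices to show that $x+T\subset N_R$. This is clear if $T$ is a segment or a point. Otherwise $w$ lies strictly between $f_n$ and $f_1$, and $N_R$ is a polygon. None of its edge directions $f$ lies strictly between $g_j$ and $g_{j+1}$. Thus each $u_f$ attains its maximum over $T$ at $0$ or at $w$, and $x+T$ satisfies all inequalities of $N_R$.
\end{proof}

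\begin{Lemma}\label{lem:chain}
Let $D_0\subset R$ be lattice polygons, and let $F$ be the set of their common edge directions. Then there are lattice polygons $D_0\subset D_1\subset\cdots\subset D_k=R$, each with exactly one more lattice point than the previous one, such that
\[
h_{D_{i+1}}(f)\le h_{D_i}(f)+1\qquad\text{for all } f\in F \text{ and all } i.
\]
If $D_0$ is a translate of $E$ and the edge directions of $R$ are exactly $f_1,\dots,f_n$, then this holds with $F$ the set of all edge directions of $E$.
\end{Lemma}

\begin{proof}
Let $D'$ be a lattice polygon with $D_0\subset D'\subsetneq R$. It is enough to find a lattice point $x\in R\setminus D'$ with $u_f(x)\le h_{D'}(f)+1$ for all $f\in F$. Indeed, all points of $\conv(D'\cup\{x\})$ then satisfy these inequalities, and we may replace $x$ by a lattice point of this polygon outside $D'$ for which the convex hull is minimal.

The polygons $R_s=(1-s)D_0+sR$ increase with $s\in[0,1]$. Take the least $s$ such that $R_s\setminus D'$ contains a lattice point, and let $x$ be such a point. Suppose that $u_f(x)\ge h_{D'}(f)+2$ for a common edge direction $f$. Then $h_{R_{s'}}(f)=u_f(x)-1$ for some $s'<s$. The edge of $R_{s'}$ with direction $f$ lies on a lattice line and is at least as long as $f$. Hence it contains a lattice point, which is not in $D'$. This contradicts the choice of $s$.

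For the last assertion, choose $x$ so that in addition $u_{f_n}(x)+u_{f_1}(x)$ is minimal. Let $g=g_i$, with $0<i<r$, be an edge direction of $E$, and suppose that $L:=u_g(x)-1>h_{D'}(g)$. Put
\[
A=\det(f_n,g),\qquad B=\det(g,f_1),\qquad q=\det(f_n,f_1).
\]
We have $qg=Bf_n+Af_1$ and $g\in\conv\{0,f_n,f_1\}$, so $q>\max(A,B)$.

Consider the chords of $R_s$ parallel to $g$, at depth $t=h_{R_s}(g)-u_g$. The edges of $R_s$ with directions $f_n$ and $f_1$ have lattice length at least one. So for $t\le\min(A,B)$, the chord at depth $t$ is bounded by edges whose directions lie in the cone of $f_n$ and $f_1$. Its length, in units of $g$, is at least $tq/(AB)$.

First, suppose that the level $L$ has depth at most $\min(A,B)$. The vector $b=g_{i+1}-g_i$ satisfies $u_g(b)=-1$. Also $u_f(b)<0$ for every primitive $f$ in the cone, because $g_i$ and $g_{i+1}$ lie on a supporting line of the convex hull that defines them. Hence $x+b\in R_s\setminus D'$, contrary to the choice of $x$.

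Next, suppose that the depth is larger. The chord at depth $\min(A,B)$ has length at least $q/\max(A,B)>1$. The chord at level $h_{D_0}(g)<L$ has length at least $1$. By concavity, the chord at level $L$ has length greater than $1$. Thus it contains a lattice point in the interior of $R_s$ and outside $D'$, contrary to the choice of $s$.
\end{proof}

\section{Words and triangulations of $P*Q$}\label{sec:words}

In this section, we set up a calculus for the Cayley trick \cite[Section 9.2]{DRS} in the plane.

A \emph{letter} is a primitive vector $v\in\ZZ^2$ with a sign. The letter $v^+$ stands for a step $(x,y)\to(x+v,y)$ in $\ZZ^2\times\ZZ^2$, and $v^-$ for a step $(x,y)\to(x,y+v)$. For $k\ge1$ we write $(kv)^\epsilon$ for $k$ copies of $v^\epsilon$. Once a starting point is chosen, a word is a path. We regard it as a $1$-chain, in which a step and its reverse cancel.

A \emph{cell} is a product $\sigma\times\tau$ of lattice simplices in $\RR^2$ of one of two kinds:
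\begin{itemize}
\item a unimodular triangle and a point, in either order;
\item two segments whose vectors have determinant $\pm1$.
\end{itemize}
We orient cells so that $(x,y)\mapsto x+y$ preserves orientation. Each cell gives a unimodular tetrahedron $\sigma*\tau$.

We write $W\succeq W'$ if the chain $W-W'$, formed with a common starting point, is the boundary of a sum of cells. This relation is transitive and compatible with concatenation. From the definition and Lemma~\ref{lem:known} (a) we obtain two rules:
\begin{itemize}
\item[(A)] If $\det(a,b)=1$, then $a^\epsilon b^{-\epsilon}\succeq b^{-\epsilon}a^\epsilon$.
\item[(B)] If all letters of $W$ and $W'$ have the same sign, and $W-W'$ is the counterclockwise boundary of a simple polygon, then $W\succeq W'$.
\end{itemize}
A closed word $W$ is \emph{fillable} if $W\succeq\emptyset$. This depends only on the cyclic word. It is preserved when a subword $V$ is replaced by some $V'\succeq V$.

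A cyclic word is \emph{sorted} if the directions of its letters go once around counter\-clock\-wise, equal directions being in any order. A \emph{boundary word} of $(P,Q)$ is a sorted cyclic word consisting of the primitive steps of $\partial P$ with sign $+$ and those of $\partial Q$ with sign $-$.

\begin{Lemma}\label{lem:criterion}
If $Q$ is a polygon and some boundary word $W$ of $(P,Q)$ is fillable, then $P*Q$ has a unimodular triangulation.
\end{Lemma}

\begin{proof}
Position $W$ so that its two projections trace $\partial P$ and $\partial Q$, and write $W=\partial Z$ with $Z$ a sum of cells. Let $0<t<1$. The map $(x,y)\mapsto tx+(1-t)y$ sends each cell, preserving orientation, onto the slice of its tetrahedron at height $t$. It sends $W$ once around the boundary of $tP+(1-t)Q$. By counting winding numbers, the tetrahedra of $Z$ have disjoint interiors and their union is $P*Q$.

A horizontal facet of such a tetrahedron lies in $\partial(P*Q)$. Any other facet corresponds to an edge of its cell. If this edge is a step of $W$, then the facet lies in $\partial(P*Q)$. Otherwise the edge cancels in $\partial Z$, and the facet belongs to a second tetrahedron. Now apply Lemma~\ref{lem:known} (e).
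\end{proof}

Fix a linear functional $\xi$ that vanishes at no nonzero lattice point. For primitive $v$, put $[v]=v^+v^-$ if $\xi(v)>0$, and $[v]=v^-v^+$ otherwise. The next lemma is the staircase triangulation of a prism.

\begin{Lemma}\label{lem:double}
If a closed path with primitive steps $v_1,\dots,v_k$ is the boundary of a sum of counterclockwise unimodular triangles, then $[v_1]\cdots[v_k]$ is fillable.
\end{Lemma}

\begin{proof}
Since $[-v]$ is the reverse of $[v]$, it suffices to treat one triangle. List its vertices by increasing $\xi$, with consecutive differences $a$ and $b$. If $\det(a,b)=1$, then (A) and (B) give
\[
[a][b]=a^+a^-b^+b^-\succeq a^+b^+a^-b^-\succeq[a+b].
\]
If $\det(a,b)=-1$, then both relations are reversed, as required.
\end{proof}

The zigzag path in the next proof is the monotone path used for dilated empty tetrahedra in \cite{KS,SZ}.

\begin{Lemma}\label{lem:pass}
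Let $f$ be primitive and $\det(f,v)>0$. If $W$ is a word in the letters $f^+$ and $f^-$ which contains $f^\epsilon$, then $Wv^\epsilon\succeq v^\epsilon W$.
\end{Lemma}

\begin{proof}
We may assume that $v$ is primitive, that $\epsilon=-$, and that $W=Xf^-Y$, where $X$ and $Y$ are powers of $f^+$. If $k=\det(f,v)$ equals $1$, apply (A), (B) and (A) in turn.

Let $k\ge2$. For $0<j<k$, the parallelogram spanned by $f$ and $v$ contains exactly one lattice point $z_j$ with $\det(f,z_j)=j$, and $z_j$ is an interior point. Let $\zeta$ and $\zeta'$ be the words with sign $-$ given by the paths
\[
0,z_1,\dots,z_{k-1},v\qquad\text{and}\qquad f,z_1,\dots,z_{k-1},f+v .
\]
Every step $a$ of these paths has $\det(f,a)=1$. By (B), we have $v^-\succeq\zeta'$, $f^-\zeta'\succeq\zeta f^-$ and $\zeta\succeq v^-$. Hence
\[
Xf^-Yv^-\succeq Xf^-Y\zeta'\succeq Xf^-\zeta'Y\succeq X\zeta f^-Y\succeq\zeta Xf^-Y\succeq v^-Xf^-Y. \qedhere
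\]
\end{proof}

\begin{Lemma}\label{lem:grow}
Let $D_0\subset R$ be lattice polygons. Let $W$ be a sorted cyclic word whose letters of sign $\epsilon$ are the primitive steps of $\partial D_0$, and whose other letters are common edge directions of $D_0$ and $R$. Then finitely many replacements of a subword $V$ by a word $V'\succeq V$ turn $W$ into a sorted cyclic word whose letters of sign $\epsilon$ are the primitive steps of $\partial R$ and whose other letters are unchanged. If $h_{D_0}(f)=h_R(f)$, then no replaced subword contains a letter of direction $f$.
\end{Lemma}

\begin{proof}
Take the chain of Lemma~\ref{lem:chain}, and consider one step $D_{i+1}=\conv(D_i\cup\{x\})$. Let $y_0,\dots,y_l$ be the consecutive lattice points on the edges of $D_i$ visible from $x$. The triangles $(y_{j-1},x,y_j)$ are counterclockwise and unimodular.

The directions $f$ with $u_f(x)>h_{D_i}(f)$ are those strictly between $x-y_0$ and $y_l-x$. The letters with these directions form a subword $V$. Its letters of sign $\epsilon$ are the steps $y_j-y_{j-1}$. Any other letter $f^{-\epsilon}$ of $V$ occurs at a point $y_j$ that maximizes $u_f$ on $D_i$, because the word is sorted. By Lemma~\ref{lem:chain}, $\det(x-y_j,f)=1$. Thus
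\[
(x-y_j)^\epsilon f^{-\epsilon}\succeq f^{-\epsilon}(x-y_j)^\epsilon
\quad\text{and}\quad
(x-y_{j-1})^\epsilon\succeq(y_j-y_{j-1})^\epsilon(x-y_j)^\epsilon .
\]
Let $U$ be the word formed by the letters of $V$ with sign $-\epsilon$. Applying these relations from left to right gives $(x-y_0)^\epsilon U\succeq V(x-y_l)^\epsilon$. Hence
\[
V':=(x-y_0)^\epsilon\,U\,(y_l-x)^\epsilon\succeq V .
\]
The new word is sorted, and its letters of sign $\epsilon$ trace $\partial D_{i+1}$. The last assertion follows from the definition of $V$.
\end{proof}

\section{The proof of Theorem \ref{thm:two}}\label{sec:two}

In this section, we construct a fillable boundary word of $(P,Q)$. By Lemma~\ref{lem:criterion}, this proves the theorem.

\begin{proof}[Proof of Theorem \ref{thm:two}]
If $P$ is a point, use (B). Suppose that $P$ is a segment with vector $kf$, where $f$ is primitive. Put $W=(kf)^+f^-$ and let $\overline W$ be its reverse path. There is a boundary word $WX\overline WY$, where $X$ and $Y$ are arcs of $\partial Q$ with sums $v$ and $-v$, and $\det(f,v)>0$. By (B) and Lemma~\ref{lem:pass},
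\[
WX\overline WY\succeq Wv^-\overline W(-v)^-\succeq v^-W\overline W(-v)^-,
\]
and the last word is the zero chain.

From now on, let $P$ be a polygon with edge directions $f_1,\dots,f_n$, and use the notation of Section~\ref{sec:core}. By Lemma~\ref{lem:core}, $Q$ contains a lattice translate of $D$. By Lemma~\ref{lem:grow}, it therefore suffices to find a fillable boundary word of $(P,D)$.

If $w$ is zero or a positive multiple of some $f_i$, then $D$ and $P$ have the same edge directions. Lemma~\ref{lem:double} gives a fillable boundary word of $(D,D)$, and Lemmas~\ref{lem:core} and~\ref{lem:grow} turn it into one of $(P,D)$. So we assume that $w$ lies strictly between $f_n$ and $f_1$. We picture $w$ as pointing to the left, so that it is the top edge of $D$. Depth is measured downward by $\det(\,\cdot\,,w)$, and horizontal lengths are measured in units of $w$.

\smallskip
(\emph{Step 1: the position of $D$ in $P$.})
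The polytope $N=N_P$ is a polygon with a single top vertex and a bottom edge of length at least $1$. The length of its horizontal chords is a concave function of the depth. Let $t_0$ be the least depth at which this length is $1$. The length is strictly increasing up to $t_0$, and is at least $1$ from there on.

Let $f_c$ and $f_e$ be the directions of the right and left edges of $N$ at depths slightly less than $t_0$. Then $e<c$, and the angle from $f_c$ through $w$ to $f_e$ is less than $\pi$. Put
\[
H=\sum_{i=c}^n\det(f_i,w),\qquad H'=\sum_{i=1}^e\det(w,f_i).
\]
An orientation-reversing lattice automorphism interchanges $H$ and $H'$, so we may assume $H\le H'$.

Let $x$ be the lower endpoint of the edge of $N$ with direction $f_c$. Its depth is at least $t_0$, so $[x,x+w]\subset N$. By Lemma~\ref{lem:core}, $D+x\subset P$. Since $u_{f_c}(w)<0$ and $u_{f_c}(x)=h_N(f_c)$, equation (\ref{eq:N}) gives
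\begin{equation}\label{eq:touch}
h_{D+x}(f_c)=h_P(f_c).
\end{equation}

\smallskip
(\emph{Step 2: a nonconvex polygon inside $D$.})
Down to depth $H$, the right edges of $D$ are $f_c,\dots,f_n$, and its left edges are among $f_1,\dots,f_e$, since $H\le H'$. Hence the horizontal chords of $D$ have length greater than $1$ at all depths in $(0,H]$. A horizontal bottom edge of $D$ would be a primitive vector, of length at most $1$. So $D$ extends strictly below depth $H$.

Let $p$ be the starting point of the edge $f_c$ of $D$. It follows that the path
\[
w,\ f_c,\dots,f_n,\ f_1,\dots,f_{c-1}
\]
starting at $p$ bounds a simple polygon $K$. This polygon is $D$ with the parallelograms spanned by $w$ and the edges $f_c,\dots,f_n$ removed.

Write $w=kv$ with $v$ primitive. The part of $D$ at depth at least $H$ is convex and lies in $K$. It contains $[p,p+w]$ and a lattice point below this segment. By Lemma~\ref{lem:known} (a), it contains a lattice point $p+a$ with $\det(v,a)=1$. Put $b=w-a$, so that $\det(v,b)=-1$.

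Choose $\xi$ with $\xi(a)>0>\xi(b)$. Take a unimodular triangulation of $K$ containing the segments $[p,p+a]$ and $[p+a,p+w]$. Applying Lemma~\ref{lem:double} to its triangles outside $\conv\{p,p+a,p+w\}$, we see that
\[
[a][b]\,[f_c]\cdots[f_n]\,[f_1]\cdots[f_{c-1}]
\]
is fillable. Moreover, by (A) and (B),
\[
w^-w^+\succeq w^-a^+b^+\succeq a^+w^-b^+\succeq a^+a^-b^-b^+=[a][b].
\]
Hence $w^-w^+[f_c]\cdots[f_n][f_1]\cdots[f_{c-1}]$ is fillable.

\smallskip
(\emph{Step 3: restoring the order.})
We have $\det(f_i,w)>0$ for $c\le i\le n$. By Lemma~\ref{lem:pass} with $\epsilon=+$, the word
\[
w^-\,[f_c]\cdots[f_n]\,w^+\,[f_1]\cdots[f_{c-1}]
\]
is fillable. Without $w^-$ it is sorted, its letters of sign $+$ trace $\partial(D+x)$, and its other letters are $f_1^-,\dots,f_n^-$. Apply Lemma~\ref{lem:grow} to this sorted word and the polygons $D+x\subset P$. By (\ref{eq:touch}), no replaced subword meets $[f_c]$. So the same replacements can be made with $w^-$ kept immediately before $[f_c]$. We obtain a fillable word
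\[
w^-\,W_c\cdots W_n\,W_1\cdots W_{c-1}\,W',
\]
whose letters of sign $+$ trace $\partial P$. Here $W_i$ consists of one letter $f_i^-$ and some letters $f_i^+$, and $W'$ is a power of $f_c^+$. By Lemma~\ref{lem:pass} with $\epsilon=-$, the word
\[
W_c\cdots W_n\,w^-\,W_1\cdots W_{c-1}\,W'
\]
is fillable. This is a boundary word of $(P,D)$.
\end{proof}

\section{The proof of Theorem \ref{thm:many}}\label{sec:many}

Let $f_1,\dots,f_n$ be the common edge directions of $P_1,\dots,P_m$. By Lemma~\ref{lem:core}, we may translate the $P_j$ so that all of them contain $E$. The Cayley sum $E*\cdots*E$ is the product of $E$ and a unimodular simplex. In both parts of the proof we start from this product.

\begin{proof}[Proof of Theorem \ref{thm:many} {\rm(a)}]
By Lemma~\ref{lem:known} (b) and (c), $E*\cdots*E$ has a regular unimodular triangulation. For $j=1,\dots,m$ in turn, enlarge the $j$th summand from $E$ to $P_j$ along the chain in the last assertion of Lemma~\ref{lem:chain}.

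Consider a step which adds a lattice point $x$ to $D_i$. The edge directions of the other summands are edge directions of $E$, and for these $u_f(x)\le h_{D_i}(f)+1$. The same inequality holds for the edge directions of $D_i$, because a triangle formed by $x$ and a visible primitive segment of $\partial D_i$ has no other lattice points. Thus $(x,e_j)$ violates each inequality (\ref{eq:facets}) by at most one, and Lemma~\ref{lem:known} (d) applies.
\end{proof}

For part (b), we enlarge the summands by a whole row at a time. Assume that the $P_j$ are smooth. Then $f_{i-1}+f_{i+1}=b_if_i$ for integers $b_i$, where indices are taken modulo $n$. For $h\in\RR^n$ put
\[
P(h)=\{x:u_{f_i}(x)\le h_i\text{ for all }i\},\qquad \ell_i(h)=h_{i-1}+h_{i+1}-b_ih_i .
\]
An integer vector $h$ is \emph{nef} if all $\ell_i(h)\ge0$, and \emph{ample} if all $\ell_i(h)\ge1$. If $h$ is nef, then $P(h)$ is a lattice polytope on which $u_{f_i}$ has maximum $h_i$, attained on a face of lattice length $\ell_i(h)$. The polygons $E$ and $P_j$ come from ample vectors. The rounding in the next proof is familiar from the toric Frobenius morphism \cite{Tho}.

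\begin{Lemma}\label{lem:nef}
If $h\le h'$ are ample, then there is a sequence of nef vectors from $h$ to $h'$ in which each step increases one coordinate by one.
\end{Lemma}

\begin{proof}
The set of $\eta\in(0,1)^n$ with all $\ell_i(\eta)>0$ is open and nonempty. Take a generic $\eta$ in it, and put $\gamma(s)=h+\eta+s(h'-h)$ for $0\le s\le1$. No two coordinates of $\gamma(s)$ are integers at the same time. So $\lfloor\gamma(s)\rfloor$ goes from $h$ to $h'$ by steps of the required kind.

If $b_i\le0$, then $\ell_i$ is nondecreasing in each coordinate, and $\ell_i(\lfloor\gamma(s)\rfloor)\ge\ell_i(h)\ge1$. If $b_i>0$, then
\[
\ell_i(\lfloor\gamma(s)\rfloor)>\ell_i(\gamma(s))-2>-1 .
\]
Hence $\lfloor\gamma(s)\rfloor$ is nef.
\end{proof}

\begin{Lemma}\label{lem:prism}
Let $S_0,\dots,S_m\subset\RR$ be lattice segments or points, not all of them points. Let $\omega_j$ be a strictly convex function on $S_j\cap\ZZ$, and suppose that the differences $\omega_j(t+1)-\omega_j(t)$ are all distinct. Then these heights induce a quadratic triangulation of $S_0*\cdots*S_m$.
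\end{Lemma}

\begin{proof}
To a lattice point $t\in S_j$, assign the interval of those $c\in\RR$ for which $t$ minimizes $\omega_j(t)-ct$. A set of lattice points lies in a cell of the induced subdivision if and only if their intervals have a common point. Thus a maximal cell consists of a unit segment from one summand and a point from each of the others, so it is a unimodular simplex. Pairwise intersecting intervals have a common point, so the triangulation is flag.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many} {\rm(b)}]
A smooth polygon is a unimodular triangle or has at least four boundary lattice points. By Lemma~\ref{lem:known} (b) and (c), we may assume $m\ge2$, and $E*\cdots*E$ has a quadratic triangulation. We enlarge the summands in turn along the sequences of Lemma~\ref{lem:nef}.

After renumbering, one step has the following form. The polytope
\[
C=P(h)*R_2*\cdots*R_m
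\]
has a quadratic triangulation $\Delta$, induced by heights $\omega$. The polygons $R_j$ have edge directions $f_1,\dots,f_n$, and $h$ is nef. We replace $h$ by a nef vector $h'$ obtained by increasing $h_i$ by one. Call the new Cayley sum $C'$.

The new lattice points are those of $S\times\{e_1\}$, where $S$ is the face of $P(h')$ on which $u_{f_i}=h_i+1$. They satisfy all inequalities of $C$ except that of the facet $G$ given by $f_i$ in (\ref{eq:facets}), and they lie at lattice distance one beyond $G$. Therefore
\[
C'=C\cup L,\qquad C\cap L=G,\qquad\text{where } L=\conv\bigl(G\cup(S\times\{e_1\})\bigr).
\]
The facet $G$ is a Cayley sum of $m$ segments or points parallel to $f_i$. Hence $L$ is unimodularly equivalent to a Cayley sum of $m+1$ segments or points in $\RR$.

Since $\Delta|_G$ is a unimodular triangulation, $\omega$ is strictly convex on each segment of $G$, and all its consecutive differences there are distinct. Extend $\omega$ to $S\times\{e_1\}$ by $M+\omega_0$, where $\omega_0$ is generic and strictly convex. By Lemma~\ref{lem:prism}, we obtain a quadratic triangulation $\Delta_L$ of $L$. It extends $\Delta|_G$ and does not depend on $M$. For large $M$, the resulting piecewise linear function on $C'$ is strictly convex across $G$. So $\Delta\cup\Delta_L$ is a regular unimodular triangulation of $C'$.

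It remains to check that it is flag. As $G$ is a face of both $C$ and $L$, an edge with both ends in $G$ belongs to both $\Delta$ and $\Delta_L$. A set of pairwise adjacent vertices containing a new point lies in $L$, so it is a face of $\Delta_L$. Any other set of pairwise adjacent vertices lies in $C$, so it is a face of $\Delta$.
\end{proof}

\section{Remarks}\label{sec:rem}

In this section, we pass from Cayley sums to families of polygons over a larger base.

\begin{Corollary}\label{cor:bundle}
Let $B\subset\RR^r$ be a lattice polytope with a quadratic triangulation. Let $f_1,\dots,f_n$ be the edge directions of a smooth polygon, and let $h:\RR^r\to\RR^n$ be an affine map with integer coefficients such that $h(y)$ is ample for all $y\in B\cap\ZZ^r$. Then
\[
R=\{(y,x):y\in B,\ x\in P(h(y))\}
\]
has a quadratic triangulation.
\end{Corollary}

\begin{proof}
Let $\omega_B$ induce a quadratic triangulation $\Delta_B$ of $B$. By Theorem~\ref{thm:many} (b), the Cayley sum of all polygons $P(h(y))$ with $y\in B\cap\ZZ^r$ has a quadratic triangulation $\Delta$, induced by heights $\omega(y,x)$. The part of $R$ over a simplex of $\Delta_B$ is unimodularly equivalent to the corresponding face of this Cayley sum.

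For large $M$, the heights $M\omega_B(y)+\omega(y,x)$ subdivide $R$ into these parts and triangulate each of them as $\Delta$ does. This triangulation is regular and unimodular. A set of vertices is a face if and only if it is a face of $\Delta$ and projects onto a face of $\Delta_B$. Since both are flag, so is the triangulation.
\end{proof}

When $B$ is a dilated unimodular simplex, these are the polytopes of the ample line bundles on $\mathbb P(\mathcal L_0\oplus\cdots\oplus\mathcal L_r)$ over a smooth projective toric surface. Thus all of their toric ideals have squarefree quadratic initial ideals. One may also take for $B$ a smooth polygon, or any polytope already produced by the corollary.

\begin{Corollary}\label{cor:prism}
Every smooth three-dimensional prismatoid has a quadratic triangulation.
\end{Corollary}

\begin{proof}
Let the two parallel facets lie at lattice heights $0$ and $k$. Each vertex has exactly one edge leaving its facet. Hence every other facet is a trapezoid with one edge at each of these heights, and the two parallel facets are smooth polygons with the same normal fan. By smoothness, the primitive vector of each lateral edge has height $\pm1$. So the slices at integer heights are lattice polygons with that normal fan, and Corollary~\ref{cor:bundle} applies with $B=[0,k]$.
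\end{proof}

The hypotheses of our theorems cannot simply be dropped.

\begin{Examples}
(a) The Cayley sum of the segments $[0,(1,0)]$ and $[0,(1,2)]$ is an empty tetrahedron of normalized volume $2$. Replacing the second segment by a large dilate of a polygon does not help in general. If $P=[0,(1,-1)]$ and $Q=k\conv\{0,(2,1),(1,2)\}$ with $k\ge1$, then $(1,-1)+\tfrac13(2,1)+\tfrac13(1,2)=(2,0)$ and $\tfrac12(1,-1)+\tfrac12(1,1)=(1,0)$ lie in $P+Q$. Here the second point is not a sum of lattice points of $P$ and $Q$, since neither $(1,0)$ nor $(0,1)$ lies in $Q$. Thus Theorem~\ref{thm:two} needs a condition on the normal fans.

(b) The toric ideal of $\conv\{(1,0),(0,1),(-1,-1)\}$ is generated by one cubic. So smoothness is needed in Theorem~\ref{thm:many} (b).

(c) Theorems~\ref{thm:two} and~\ref{thm:many} (a) fail for three-dimensional summands, since $P$ is a face of $P*P$ and may be the tetrahedron in (a).
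\end{Examples}

We do not know whether the triangulation in Theorem~\ref{thm:two} can always be chosen regular. Codenotti and Santos also ask about three-dimensional parallelepipeds and centrally symmetric smooth $3$-polytopes. Our results do not settle those cases.

\end{document}
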